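\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\bZ{\mathbb Z}
\newcommand\Id{\mathbf 1}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Response of Sinai billiards to small holes]{Response of Sinai billiards to small holes: remainders and failure of differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_t$ be the conditional survival measure of a Sinai billiard with a boundary hole of size $t$. We prove linear response at $t=0$ with remainder $O(t^2\log^2(1/t))$, and we show that on every table the remainder is generically not $O(t^2)$. At positive size we prove H\"older continuity with exponent $1-O(t)$, and we show that differentiability can fail for arbitrarily small holes.
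\end{abstract}
\maketitle

\section{Introduction}

A system has linear response if its long time statistics depend differentiably on a parameter. This is well understood for smooth hyperbolic systems, and much less so for perturbations that create or move discontinuities. A basic perturbation of the second kind is the opening of a hole, through which trajectories are lost. Since \cite{PY}, the main objects attached to such a system are its escape rate and the limiting distribution of the surviving trajectories.

For Sinai billiards with small holes, these objects were constructed by Demers, Wright and Young \cite{DWY}, and with transfer operators by Demers \cite{D}. They are H\"older continuous functions of the hole, with some positive exponent \cite{DW,D}. First order formulas for escape rates in the small hole limit were obtained in an abstract setting in \cite{KL09}. The closest work to ours is that of Canestrari \cite{Can}. He proved that the limiting distribution $\mu_t$ for a boundary hole of size $t$ is differentiable at $t=0$, and he computed the derivative. His theorem gives no rate, and he raises the question of the regularity of $\mu_t$ for $t>0$.

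We prove one estimate that compares any two small sizes. At $t=0$ it gives the formula of \cite{Can} with remainder $O(t^2\log^2(1/t))$, and at positive size it gives the H\"older exponent $1-O(t)$. One would like to remove both losses, that is, to have a quadratic remainder at zero and differentiability on a whole interval $[0,t_0]$ depending only on the table. We show that both statements are false.

The obstruction at positive size is the following. The effect of widening a hole is governed by the trajectories through its edge that survive both in the future and in the past. If the edge lies on a symmetry axis of the table, the past of such a trajectory is the mirror image of its future, and the two events are correlated at all scales. We show that a positive correlation makes the derivative infinite. For a hole consisting of one arc, the sign of the correlation is decided by the second order term of the escape rate, which we estimate on large covers of a given table.

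Several ingredients have precedents. The decomposition in Section \ref{sec:response} is a two-hole version of the telescopic sum of \cite{Can}. Second order expansions of escape rates in terms of correlations were derived heuristically by Bunimovich and Dettmann \cite{BD}. Summing over trajectories between two points by pairing two transported fibers is an idea used for geodesic flows by Dang and Rivi\`ere \cite{DR}. A H\"older exponent that degrades with the size of the hole is known for expanding circle maps \cite{CT}.

Section \ref{sec:setting} contains the statements. Sections \ref{sec:basic} and \ref{sec:families} collect the facts we need on the billiard map and on standard families. Section \ref{sec:response} proves the response estimate and the lower bound on the remainder. Section \ref{sec:failure} proves the failure of differentiability, using a proposition established in Section \ref{sec:returns}.

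Unless stated otherwise, $c,C>0$, $\sigma\in(0,1)$ and the constants in $O(\cdot)$ depend only on the table. We write $P\sim Q$ for $cP\le Q\le CP$, and $|W|$ for the length of a curve $W$.

\section{Setting and results}\label{sec:setting}

As in \cite{Can}, $\cD\subset\mathbb T^2$ is a finite union of disjoint convex scatterers with $\cC^3$ boundaries of positive curvature, and the horizon is finite. The billiard map $\cF$ acts on $\cM=\partial\cD\times[-\frac\pi2,\frac\pi2]$, with coordinates $(r,\vf)$, and preserves $d\mu_0=\cos\vf\,dr\,d\vf/(2|\partial\cD|)$.

A \emph{strip} is a set $J\times[-\frac\pi2,\frac\pi2]$, where $J\subset\partial\cD$ is a finite union of arcs. A \emph{hole} is a closed strip, possibly empty, made of at most two arcs. For a hole $H$ let
\[
\cM_H^n=\{x:\cF^jx\notin H\text{ for }0\le j\le n\}.
\]
If $\mu_0(H)$ is small, the following limits exist \cite{DWY,D}:
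\[
\mu_H(\phi)=\lim_{n\to\infty}\frac{\mu_0(\phi\circ\cF^n\,\Id_{\cM_H^n})}{\mu_0(\cM_H^n)},\qquad
\lambda_H=\lim_{n\to\infty}\frac{\mu_0(\cM_H^{n+1})}{\mu_0(\cM_H^n)}.
\]
Given $r_*\in\partial\cD$, let $\cH_t$ be the hole of measure $t$ over the arc centered at $r_*$, and put $\mu_t=\mu_{\cH_t}$, $\lambda_t=\lambda_{\cH_t}$. Let $\ell_r$ be the probability measure $\frac12\cos\vf\,d\vf$ on the vertical line $l_r=\{r\}\times[-\frac\pi2,\frac\pi2]$, and set
\[
\Psi_\phi(r)=\sum_{k=0}^\infty\bigl[\ell_r(\phi\circ\cF^k)-\mu_0(\phi)\bigr].
\]
We also regard $\Psi_\phi$ as a function on $\cM$. In this notation, \cite[Theorem 2.1]{Can} states that $\mu_t(\phi)=\mu_0(\phi)-t\Psi_\phi(r_*)+o(t)$ for $\phi\in\cC^1(\cM)$.

\begin{theorem}\label{thm:response}
There exist $C,t_0>0$ such that, for all $r_*$, all $0\le s<t\le t_0$ and all $\phi\in\cC^1(\cM)$,
\begin{equation}\label{eq:main}
\bigl|\mu_t(\phi)-\mu_s(\phi)+(t-s)\Psi_\phi(r_*)\bigr|\le C\|\phi\|_{\cC^1}\,t\,(t-s)^{1-Ct}\log^2\frac1{t-s}.
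\end{equation}
In particular,
\[
\mu_t(\phi)=\mu_0(\phi)-t\Psi_\phi(r_*)+O\bigl(\|\phi\|_{\cC^1}t^2\log^2(1/t)\bigr).
\]
More generally, if $H\subset H'$ are holes with $t=\mu_0(H')\le t_0$ and $\ve=\mu_0(H'\setminus H)>0$, then
\begin{equation}\label{eq:general}
\Bigl|\mu_{H'}(\phi)-\mu_H(\phi)+\int_{H'\setminus H}\Psi_\phi\,d\mu_0\Bigr|\le C\|\phi\|_{\cC^1}\,t\,\ve^{1-Ct}\log^2\frac1\ve.
\end{equation}
\end{theorem}

Thus $s\mapsto\mu_s(\phi)$ is $\alpha$-H\"older on $[0,t]$ for every $\alpha<1-Ct$. The next result shows that a logarithmic correction is necessary, so that there is no second order response.

\begin{theorem}\label{thm:log}
On every table there is a residual set of $r_*\in\partial\cD$ for each of which a residual set of $\phi\in\cC^1(\cM)$ satisfies
\[
\limsup_{t\to0}\frac{|\mu_t(\phi)-\mu_0(\phi)+t\Psi_\phi(r_*)|}{t^2\log^\beta(1/t)}=\infty\qquad\text{for all }\beta<\tfrac12.
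\]
\end{theorem}

We call a table \emph{symmetric} if its periodic lift to $\mathbb R^2$ is invariant under a reflection that descends to $\mathbb T^2$ and maps some lifted scatterer to itself. The axis meets the boundary of this scatterer at two points $r_0$ and $r_1$. An example is given by the discs of radii $0.4$ and $0.2$ centered at $(0,0)$ and $(\frac12,\frac12)$. We write $\cD^{(p)}$ for the lift of $\cD$ to $\mathbb R^2/p\bZ^2$, rescaled to the unit torus. It is again a table as above, and it is symmetric if $\cD$ is.

\begin{theorem}\label{thm:failure}
Let $\cD$ be symmetric.
\begin{itemize}
\item[a)] For every sufficiently large $p$, there exist $c,t_0>0$ such that the following holds on $\cD^{(p)}$. Let $t\in(0,t_0)$ and choose $r_*$ so that the arc of $\cH_t$ ends at $r_0$. Then, for some $\phi\in\cC^1(\cM)$,
\[
\limsup_{s\downarrow t}\frac{|\mu_s(\phi)-\mu_t(\phi)|}{(s-t)^{1-ct^2}}=\infty,\qquad
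\limsup_{s\downarrow t}\frac{\lambda_t-\lambda_s}{(s-t)^{1-ct^2}}=\infty.
\]
\item[b)] There exist $c,t_0>0$ such that the following holds on $\cD$. Let $H$ be the hole of measure $t\in(0,t_0)$ centered at $r_1$, and let $H^\ve$ be its union with the strip over $[r_0-\ve,r_0+\ve]$. Then, for some $\phi\in\cC^1(\cM)$,
\[
\limsup_{\ve\to0}\frac{|\mu_{H^\ve}(\phi)-\mu_H(\phi)|}{\ve^{1-ct}}=\infty.
\]
\end{itemize}
\end{theorem}

By part a), linear response fails on a fixed table at every small positive size, for a suitable position of the hole. By part b), the exponent $1-Ct$ in \eqref{eq:general} is optimal up to the value of $C$.

We leave three points open. The optimal power of the logarithm at $t=0$ is only located in $[\frac12,2]$. For a single arc, the worst H\"older exponent is only located between $1-Ct$ and $1-ct^2$. Finally, we do not decide whether $\mu_t$ is differentiable at $t>0$ when no edge of the hole lies on a symmetry axis.

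\section{Basic properties of the billiard map}\label{sec:basic}

We write $x_j=(r_j,\vf_j)=\cF^jx$ along orbits, $\tau$ for the free path and $\kappa$ for the curvature. The involution $\iota(r,\vf)=(r,-\vf)$ preserves $\mu_0$ and all strips, and $\iota\cF\iota=\cF^{-1}$. Hence every statement below has a time reversed version.

Let $\cS_0=\partial\cM$ and $\cS_n=\bigcup_{j=0}^n\cF^{-j}\cS_0$. The homogeneity strips are $\mathbb H_k=\{(k+1)^{-2}<\frac\pi2-|\vf|<k^{-2}\}$ for $k\ge k_0\ge2$, together with the central strip, to which we give the index $k=1$. On $\mathbb H_k$ we have $\cos\vf\sim k^{-2}$, and each component has width $\sim k^{-3}$. An \emph{unstable curve} is a graph $\vf=W(r)$ with $\kappa_{\min}\le W'\le\kappa_{\max}+1/\tau_{\min}$ and with $|W''|$ bounded by a large fixed constant. \emph{Stable curves} are the images of unstable curves under $\iota$. A curve is \emph{homogeneous} if it lies in one homogeneity strip.

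We use the following facts from \cite[Chapters 4 and 5]{CM}.
\begin{itemize}
\item[(B1)] On the quadrant $dr\,d\vf\ge0$, the map $D\cF$ expands by a factor $\sim1/\cos\vf_1$, and $D\cF^n$ expands by at least $c\Lambda^n$, where $\Lambda>1$. The quadrant is mapped to vectors of unstable slope. The smooth pieces of the forward images of vertical segments and of unstable curves are unstable curves.
\item[(B2)] The set $\cS_n\setminus\cS_0$ is a finite union of curves of stable slope. Each of them can be continued inside $\cS_n$, as a decreasing curve, until it reaches $\cS_0$ at both ends.
\item[(B3)] If $W$ is unstable and $W,\dots,\cF^nW$ are homogeneous, then the logarithm of the Jacobian of $\cF^{-n}$ along $\cF^nW$ is $\frac13$-H\"older, with a uniform constant.
\end{itemize}

For $k\ge1$, the level curves of $r_k$ in $\cM\setminus\cS_k$ are stable curves. Put $w_k=\cos\vf/(2|\partial_\vf r_k|)$. Changing variable from $\vf$ to $r_k$ gives
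\begin{equation}\label{eq:coarea}
\ell_r(f)=\int_{\partial\cD}\ \sum_{x\in l_r:\ r_k(x)=s}w_k(x)f(x)\,ds.
\end{equation}

\begin{lemma}\label{lem:w}
Along a level curve $V$ of $r_k$ we have $|dx_j|\le C\Lambda^{-j}|dr|$ for $0\le j\le k$, and
\[
|d\log w_k|\le C\sum_{j=0}^k\frac{|dx_j|}{\cos\vf_j}.
\]
If $V,\dots,\cF^kV$ are homogeneous, then $\log w_k$ is uniformly $\frac13$-H\"older on $V$.
\end{lemma}
\begin{proof}
The first bound is (B1) in reversed time. By the invariance of $\mu_0$, we have $2w_k|dr|=\cos\vf_k|d\vf_k|$ along $V$. Let $V_j'$ be the slope of $\cF^jV$. The formula for $D\cF^{-1}$ gives
\[
2w_k=\frac1{\tau_{k-1}}\prod_{j=0}^k\cos\vf_j\ \prod_{j=1}^{k-1}\bigl(\tau_{j-1}\kappa_j+\cos\vf_j+\tau_{j-1}|V_j'|\bigr)^{-1}.
\]
The expressions in parentheses are bounded below. Moreover, $\tau_{j-1}$ is Lipschitz in $(r_{j-1},r_j)$, and $\kappa_j$, $V_j'$ are Lipschitz in $r_j$. This proves the second bound. The last statement follows because $\int_U|dx|/\cos\vf\le C|U|^{1/3}$ for a homogeneous stable or vertical curve $U$.
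\end{proof}

\section{Standard families}\label{sec:families}

A \emph{standard family} is a finite measure, not necessarily normalized, with a representation
\[
\cG(f)=\int\Bigl(\int_{W_a}f\rho_a\,dr\Bigr)d\pi(a).
\]
Here the $W_a$ are homogeneous unstable curves of length at most a small fixed $\delta_0$, and the functions $\log\rho_a$ are uniformly $\frac13$-H\"older. We write $|\cG|$ for the mass and set
\[
\cZ(\cG)=\int\sup\rho_a\,d\pi(a).
\]
This is comparable to the usual average of $1/|W_a|$. The push-forward $\cF_*\cG$ is represented by cutting the images into homogeneous curves of length at most $\delta_0$. \emph{Stable families} are defined by time reversal. All our families arise from vertical segments, or from constant densities on curves, by iteration and restriction. By (B3), their H\"older constants are bounded in terms of the table.

The points within $\delta$ of an endpoint of their curve have $\cG$-measure at most $C\delta\cZ(\cG)$. For every strip $I$,
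\begin{equation}\label{eq:strip}
\cG(I)\le C\mu_0(I)\cZ(\cG).
\end{equation}
The Growth Lemma \cite[Sections 5.9, 5.10 and 7.4]{CM} states that
\begin{equation}\label{eq:growth}
\cZ(\cF_*^n\cG)\le C\bigl(\sigma^n\cZ(\cG)+|\cG|\bigr).
\end{equation}
We take $\sigma\ge1/\Lambda$.

The measure $\cF_*\ell_r$ has density $\cos\vf\cos\vf_1/(2\tau)$ with respect to $dr_1$. Cutting according to the homogeneity strips of $x$ and of $\cF x$ makes it a standard family with $\cZ\le C\sum_{j,k}j^{-2}k^{-2}$; this is \cite[Lemma 5.1]{Can}. Hence, for $n\ge1$ and strips $I,I'$,
\begin{equation}\label{eq:pair}
\cZ(\cF^n_*\ell_r)\le C,\qquad\cZ\bigl(\cF^n_*(\mu_0|_I)\bigr)\le C\mu_0(I),\qquad\mu_0(I\cap\cF^{-n}I')\le C\mu_0(I)\mu_0(I').
\end{equation}
In particular, $\mu_0$ is itself a standard family.

For the open system we use the spectral gap of Demers in the following form.

\begin{theorem}[{\cite[Theorem 8.1]{D}}]\label{thm:gap}
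There exist $C,t_0>0$ and $\sigma\in(0,1)$ with the following property. For every hole $H$ with $\mu_0(H)\le t_0$ and every standard family $\cG$, there is a number $a_H(\cG)$ with $|a_H(\cG)|\le C\cZ(\cG)$ such that, for all $n\ge0$ and $\phi\in\cC^1(\cM)$,
\[
\bigl|\cG(\phi\circ\cF^n\,\Id_{\cM_H^n})-a_H(\cG)\lambda_H^n\mu_H(\phi)\bigr|\le C\sigma^n\cZ(\cG)\|\phi\|_{\cC^1}.
\]
For $H=\emptyset$ one has $\lambda_H=1$ and $a_H(\cG)=|\cG|$.
\end{theorem}

Let us explain how this is read from \cite{D}. That paper treats holes of small stable diameter whose boundary cuts stable curves transversally and a bounded number of times. For such holes, the operator $\cL_Hf=(\Id_{\cM_H^1}f)\circ\cF^{-1}$ has a spectral gap on a Banach space of the type introduced in \cite{DZ}. The gap is obtained from the perturbation theorem of \cite{KL99}, so its constants are uniform in $H$. The space contains $\cC^1(\cM)$, and its norm dominates $|\int_Vf\psi\,dr|/\|\psi\|_{\cC^{1/3}(V)}$ for homogeneous stable curves $V$. Since
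\[
\phi\circ\cF^n\,\Id_{\cM^n_H}=\bigl(\cL_H^n(\phi\circ\iota)\bigr)\circ\iota\qquad(n\ge1),
\]
integrating the spectral decomposition against $\iota_*\cG$ gives the estimate with a main term of rank one. Taking $\cG=\mu_0$ identifies its dependence on $\phi$ as $\mu_H(\phi)$. For single arcs, a normalized version is proved by coupling in \cite[Corollary 4.8]{Can}.

Let $R_H(x)=\min\{n\ge1:\cF^nx\in H\}$. By the invariance of $\mu_0$,
\begin{equation}\label{eq:return}
\mu_0(\cM_H^{n-1})-\mu_0(\cM_H^n)=\mu_0(H\cap\{R_H>n\}).
\end{equation}

\begin{lemma}\label{lem:open}
Let $H$ be a hole of sufficiently small measure $t$, and let $\cG$ be a standard family.
\begin{itemize}
\item[a)] $t/2\le1-\lambda_H\le2t$.
\item[b)] If $\cZ(\cG)\le Z_0|\cG|$ and $t$ is small in terms of $Z_0$, then $\cG(\cM_H^n)\ge\frac12\lambda_H^n|\cG|$ for all $n$.
\item[c)] The measure $\cG_n=\cF^n_*(\cG|_{\cM_H^n})$ is a standard family with $\cZ(\cG_n)\le C\lambda_H^n\cZ(\cG)$.
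\end{itemize}
\end{lemma}
\begin{proof}
Take $N\sim\log(1/t)$ with $\sigma^N\le t^3$. Theorem \ref{thm:gap} and \eqref{eq:return} give
\begin{equation}\label{eq:lambda}
(1-\lambda_H)\,\mu_0(\cM_H^{N-1})=\mu_0(H\cap\{R_H>N\})+O(t^3).
\end{equation}
By \eqref{eq:pair}, the right side is $t+O(Nt^2)$. Since $\mu_0(\cM_H^{N-1})=1+O(Nt)$, this proves a). In particular we may assume $\lambda_H\ge\sqrt\sigma$.

For b), normalize $|\cG|=1$. There is $n_0$, depending on $Z_0$, such that $|\lambda_H^{-n}\cG(\cM_H^n)-a_H(\cG)|\le1/8$ for $n\ge n_0$. By \eqref{eq:strip} and \eqref{eq:growth}, $\cG(\cM_H^n)\ge7/8$ for $n\le n_0$ when $t$ is small. Hence $a_H(\cG)\ge3/4$, and b) follows.

For c), note that $\cG_k$ is obtained from $\cF^k_*\cG$ by making further cuts and discarding some pieces. Each cut is the image of a point where a curve of $\cF^j_*\cG$, $j\le k$, crosses an edge of $H$. There are at most four such points on each curve. The density at the cut is at most $C\Lambda^{j-k}$ times the density at time $j$. Therefore
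\[
\cZ(\cG_k)\le C\sum_{j=0}^k\Lambda^{j-k}\cZ(\cF^j_*\cG)\le C(k+1)\sigma^k\cZ(\cG)+C|\cG|.
\]
Fix $k$ with $C(k+1)\sigma^k\le1/4$, and take $t$ so small that $\lambda_H^k\ge1/2$. Apply the inequality to $\cG_n$, whose mass is at most $C\lambda_H^n\cZ(\cG)$ by Theorem \ref{thm:gap}. We obtain $\cZ(\cG_{n+k})\le\frac14\cZ(\cG_n)+C\lambda_H^n\cZ(\cG)$, and c) follows by induction.
\end{proof}

\section{Linear response}\label{sec:response}

In this section we prove Theorems \ref{thm:response} and \ref{thm:log}. We begin with the dependence of $\Psi_\phi$ on the position.

\begin{lemma}\label{lem:psi}
Let $\|\phi\|_{\cC^1}\le1$, and let $r,r'$ lie on the same scatterer at distance $\eta\le1/2$. Then
\[
|\ell_r(\phi\circ\cF^k)-\ell_{r'}(\phi\circ\cF^k)|\le C\eta\qquad\text{for all }k\ge0.
\]
Moreover, $|\Psi_\phi|\le C$ and $|\Psi_\phi(r)-\Psi_\phi(r')|\le C\eta\log(1/\eta)$.
\end{lemma}
\begin{proof}
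The case $k=0$ is clear, so let $k\ge1$. Consider the connected components $V$ of the level sets $\{r_k=s\}\setminus\cS_k$ in the strip between $l_r$ and $l_{r'}$, and subtract the two expressions \eqref{eq:coarea}. By Lemma \ref{lem:w}, the components that meet both lines contribute at most
\[
\int\sum_V\int_V\bigl|d(w_k\,\phi\circ\cF^k)\bigr|\,ds\le C\int_r^{r'}\sum_{j=0}^k\Lambda^{-j}\,\ell_u\Bigl(\frac1{\cos\vf_j}\Bigr)du.
\]
On a homogeneous unstable curve, $\int dr/\cos\vf\le C$. So $\ell_u(1/\cos\vf_j)\le C$ by \eqref{eq:pair}, the case $j=0$ being immediate. This contribution is therefore $O(\eta)$.

Suppose now that $x\in l_r$ lies on a component $V$ that does not reach $l_{r'}$. Then, for some $j<k$, the curve $\cF^jV$ has an endpoint on $\cS_1$. Hence $\cF^jx$ is within $C\Lambda^{-j}\eta$ of $\cS_1$. The set $\cS_1$ consists of finitely many curves, uniformly transversal to vertical lines and to unstable curves. By \eqref{eq:pair}, such points $x$ have $\ell_r$-measure at most $C\sum_j\Lambda^{-j}\eta$. The same holds on $l_{r'}$, which proves the first claim.

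By Theorem \ref{thm:gap} with $H=\emptyset$, the $k$-th term of $\Psi_\phi$ is $O(\sigma^k)$. The other two claims follow, the last one by summing $\min\{\eta,\sigma^k\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:response}]
Let $\|\phi\|_{\cC^1}\le1$. Put $A=H'\setminus H$ and $\psi=\phi-\mu_{H'}(\phi)$, and take $N\sim\log(1/\ve)$ with $\sigma^N\le\ve^3$. For $0\le n\le N$ set
\[
A_n=\{x\in A:\ \cF^{-j}x\notin H\text{ for }1\le j\le N-n,\quad\cF^jx\notin H'\text{ for }1\le j\le n\}.
\]
Classifying orbits by their last visit to $A$, we see that $\cM_H^N\setminus\cM_{H'}^N$ is the disjoint union of the sets $\cF^{n-N}A_n$. We integrate $\psi\circ\cF^N$ over this set. Applying Theorem \ref{thm:gap} to both holes and using $\mu_{H'}(\psi)=0$, we obtain
\begin{equation}\label{eq:last}
\mu_0(\cM_H^N)\bigl(\mu_H(\phi)-\mu_{H'}(\phi)\bigr)=\sum_{n=0}^N\int_{A_n}\psi\circ\cF^n\,d\mu_0+O(\ve^3).
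\end{equation}
The special case $H=\emptyset$ of this identity gives $|\mu_{H'}(\phi)-\mu_0(\phi)|\le Ct\log(1/t)$.

For general $H$, this bound and $\ve\le t$ allow us to replace $\psi$ by $\phi-\mu_0(\phi)$ in \eqref{eq:last} with an error $O(N^2t\ve)$. By \eqref{eq:pair}, $\mu_0(A\setminus A_n)\le CNt\ve$. So we may replace $A_n$ by $A$ with the same error. The right side of \eqref{eq:last} is thus
\[
\int_A\Psi_\phi\,d\mu_0+O(N^2t\ve).
\]
We have $\int_A\Psi_\phi\,d\mu_0=O(\ve)$ and $1-\mu_0(\cM_H^N)\le(N+1)t$. By Lemma \ref{lem:open}, also $\mu_0(\cM_H^N)\ge\frac12(1-2t)^N\ge c\,\ve^{Ct}$. Dividing \eqref{eq:last} by $\mu_0(\cM_H^N)$ proves \eqref{eq:general}.

By Lemma \ref{lem:psi}, $\Psi_\phi=\Psi_\phi(r_*)+O(t\log(1/t))$ on $\cH_t$. This gives \eqref{eq:main}. For $s=0$ we use that $t^{-Ct}$ is bounded.
\end{proof}

The lower bound comes from trajectories that return to the hole close to a periodic orbit and then follow that orbit for a time of order $\log(1/t)$.

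\begin{proof}[Proof of Theorem \ref{thm:log}]
Write $L=\log(1/t)$. Let $H(r,t)$ be the hole of measure $t$ centered at $r$, and consider the functional on $\cC^1(\cM)$
\[
E_{r,t}(\phi)=\mu_{H(r,t)}(\phi)-\mu_0(\phi)+t\Psi_\phi(r).
\]
Let $\bar x=(\bar r,\bar\vf)$ be a periodic point of period $q$ without grazing collisions. We claim that there is $c_1>0$ such that, for all small $t$,
\begin{equation}\label{eq:claim}
\sup_{|r-\bar r|\le t^{1/3}}\|E_{r,t}\|\ge c_1t^2L^{1/2}.
\end{equation}
In the proof of the claim, constants may depend on $\bar x$.

Put $\zeta=aL^{-1/2}$, with $a\in(0,1)$ to be chosen. Take $0\le\phi\le\zeta$ equal to $\zeta$ on $B(\bar x,\zeta)$, supported in $B(\bar x,2\zeta)$, and with $\|\phi\|_{\cC^1}\le C$. Then $\mu_0(\phi)\le C\zeta^3$. By \eqref{eq:strip} and \eqref{eq:pair}, $\ell_r(\phi\circ\cF^k)\le C\zeta^2$ for all $k$. Hence
\[
|\Psi_\phi|\le C\sum_k\min\{\zeta^2,\sigma^k\}\le C\zeta^2\log(1/\zeta).
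\]

Let $H=H(r,t)$ with $|r-\bar r|\le t^{1/3}$, and put $\Delta=\mu_H(\phi)-\mu_0(\phi)$. Identity \eqref{eq:last} for the pair $\emptyset\subset H$ gives
\[
\Delta=P-\int_H\Psi_\phi\,d\mu_0+O(Lt|\Delta|+t^3),\qquad
P=\sum_{n=0}^N\int_{H\cap\{R_H\le n\}}\bigl(\phi\circ\cF^n-\mu_0(\phi)\bigr)d\mu_0.
\]
By Theorem \ref{thm:response}, $|\Delta|\le Ct\zeta^2\log(1/\zeta)+Ct^2L^2$. So the error term is $O(t^2\log L)$ for small $t$.

Since $\partial_\vf r_q\ne0$, the pair $(r(x),r_q(x))$ is a system of coordinates near $\bar x$. Therefore $H\cap\cF^{-q}H$ contains a set of measure at least $ct^2$ lying within $Ct^{1/3}$ of $\bar x$. Its points satisfy $\cF^{jq}x\in B(\bar x,\zeta)$ for $1\le j\le cL$, and we may assume $cLq\le N$. On the other hand, $\mu_0(H\cap\{R_H\le n\})\le Cnt^2$ by \eqref{eq:pair}. As $\phi\ge0$, we find
\[
P\ge ct^2L\zeta-Ct^2L^2\zeta^3=(ca-Ca^3)\,t^2L^{1/2}.
\]
We fix $a$ so that the coefficient is positive.

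It remains to compare $\int_H\Psi_\phi\,d\mu_0$ with $t\Psi_\phi(r)$, which we do on average. Let $\omega$ be a smooth probability density supported in $|r-\bar r|\le t^{1/3}$, with $\|\omega''\|_{L^1}\le Ct^{-2/3}$. Let $\bar\omega(r)$ be the average of $\omega$ over the arc of $H(r,t)$. Then $\|\bar\omega-\omega\|_{L^1}\le Ct^{4/3}$, and
\[
\int\omega(r)\Bigl[\int_{H(r,t)}\Psi_\phi\,d\mu_0-t\Psi_\phi(r)\Bigr]dr=t\int\Psi_\phi\,(\bar\omega-\omega)\,dr=O(t^{7/3}).
\]
Thus $\int\omega(r)E_{r,t}(\phi)\,dr\ge ct^2L^{1/2}$, which proves \eqref{eq:claim}.

For fixed small $t$, the map $r\mapsto E_{r,t}$ is norm continuous. This follows from Lemma \ref{lem:psi} and from \eqref{eq:general}, comparing two nearby holes with their union. Hence, for large $m$, the sets
\[
U_m=\bigl\{r:\ \|E_{r,t}\|>m\,t^2L^{1/2}/\log L\ \text{ for some }t<1/m\bigr\}
\]
are open. They are dense by \eqref{eq:claim}, because periodic points without grazing collisions are dense in $\cM$ \cite{BSC}. For $r_*\in\bigcap_mU_m$, the Banach--Steinhaus theorem gives the required residual set of observables.
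\end{proof}

\section{Failure of differentiability at positive size}\label{sec:failure}

On a symmetric table, let $\Theta:\cM\to\cM$ act as the reflection on $r$ and leave $\vf$ unchanged. It is the composition of the symmetry with $\iota$. Therefore
\[
\Theta\cF\Theta=\cF^{-1},\qquad\Theta(r_0+u,\vf)=(r_0-u,\vf)\quad\text{for small }u.
\]
From now on $r_0$ and $r_1$ denote the points on the axis whenever they label a line or a hole. Let $I_\ve$ be the strip over $(r_0,r_0+\ve)$. Theorem \ref{thm:failure} follows from the next two propositions. The second one is proved in Section \ref{sec:returns}.

\begin{proposition}\label{prop:resonance}
On a symmetric table there exist $c_*,t_1>0$ with the following property. Let $H$ and $\tilde H=H\cup\Theta H$ be holes of measure at most $t_1$, and suppose that
\[
\varrho:=\lambda_{\tilde H}/\lambda_H^2>1.
\]
For small $\ve$, let $H^\ve\supset H$ be holes with $I_\ve\subset H^\ve\setminus H$ and $\mu_0(H^\ve\setminus H)=2\mu_0(I_\ve)$. Then
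\[
\limsup_{\ve\to0}\frac{\lambda_H-\lambda_{H^\ve}}{\ve^{1-c_*\log\varrho}}=\infty.
\]
\end{proposition}

\begin{proposition}\label{prop:cover}
Let $\cD$ be any table and let $p$ be sufficiently large. If $H$ and $\tilde H$ are one-arc holes in $\cD^{(p)}$ of measures $t$ and $2t$, and $t$ is small in terms of $p$, then $\lambda_{\tilde H}\ge(1+t^2)\lambda_H^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:resonance}]
Write $H'=H^\ve$, $\lambda=\lambda_H$, $\lambda'=\lambda_{H'}$ and $\tilde\lambda=\lambda_{\tilde H}$. Let
\[
B_m^\pm=\{x:\cF^{\pm j}x\notin H\text{ for }1\le j\le m\}.
\]
By Lemma \ref{lem:open}, $\mu_0|_{B_m^-}=\cF^m_*(\mu_0|_{\cM_H^{m-1}})$ is a standard family with $\cZ\le C$.

\smallskip
\noindent\emph{Step 1: reduction to two-sided survival.} Put $b(m,n)=\mu_0(B_m^-\cap\cM_{H'}^n)$. Theorem \ref{thm:gap} gives
\[
b(N,N)=\lambda'b(N,N-1)+O(\sigma^N).
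\]
The change of variable $x\mapsto\iota\cF^{-1}x$ exchanges the roles of the two holes, so likewise
\[
b(N+1,N-1)=\lambda\,b(N,N-1)+O(\sigma^N).
\]
By invariance, $b(N+1,N-1)-b(N,N)$ is the measure of the set of $x\in(H'\setminus H)\cap B_N^-$ whose next $N$ iterates avoid $H'$. By \eqref{eq:pair}, asking these iterates to avoid only $H$ changes the measure by $O(N\ve^2)$. Hence
\begin{equation}\label{eq:twosided}
(\lambda-\lambda')\,b(N,N-1)\ge\mu_0(I_\ve\cap B_N^-\cap B_N^+)-C(N\ve^2+\sigma^N).
\end{equation}
Also $b(N,N-1)\le\mu_0(\cM_H^{2N-1})\le C\lambda^{2N}$.

\smallskip
\noindent\emph{Step 2: surviving intervals on the axis.} Fix a large $n$. Apply Lemma \ref{lem:open}, for the hole $\tilde H$, to the image under $\cF$ of $\ell_{r_0}$ restricted to $|\vf|<1$. After $n-1$ further iterates, the survivors form a family of mass at least $c\tilde\lambda^n$ with $\cZ\le C\tilde\lambda^n$. So there is $\delta>0$, depending only on the table, such that the curves longer than $\delta$ carry half of this mass. Their preimages are disjoint open intervals $P\subset l_{r_0}$ with $\sum|P|\ge c\tilde\lambda^n$. On each of them $\cF^n$ is smooth, the curves $\cF^jP$, $1\le j\le n$, are homogeneous and miss $\tilde H$, and $\delta\le|\cF^nP|\le\delta_0$.

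We discard the intervals that are too short. The set $l_{r_0}\setminus\cS_n$ has at most $C^n$ components, and $\vf_1,\dots,\vf_n$ are monotone on each of them. Given indices $k_1,\dots,k_n$, put $\Pi=\prod_jk_j^{-2}$. By (B1), the points with $x_j\in\mathbb H_{k_j}$ for all $j$ have total length at most $C^n\Pi$. Thus the itineraries with $\Pi<e^{-Kn}$ account for a length of at most
\[
C^ne^{-Kn/3}\sum_{k_1,\dots,k_n}\Pi^{2/3}\le C^ne^{-Kn/3}\le4^{-n},
\]
if $K$ is large. This is negligible, since $\tilde\lambda\ge1/2$. The other intervals satisfy $|P|\ge\delta C^{-n}\Pi$. So $e^{-K_1n}\le|P|\le C\Lambda^{-n}$, where $K_1$ depends only on the table.

This range contains $O(n)$ dyadic scales. Hence there are $h\in[e^{-K_1n},C\Lambda^{-n}]$ and a collection $\mathcal P$ of our intervals with
\begin{equation}\label{eq:count}
h\le|P|\le2h\quad(P\in\mathcal P),\qquad\#\mathcal P\ge\frac{c\,\tilde\lambda^n}{nh}.
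\end{equation}
Let $C_0\ge1$ bound the slopes of unstable curves. We set $\ve=h/(10C_0)$ and $N=K_2n$. Here the integer $K_2\ge2$ depends only on the table and is so large that $\sigma^N\le\ve^2$.

\smallskip
\noindent\emph{Step 3: thickening the intervals.} For $P\in\mathcal P$ with midpoint $(r_0,\vf_P)$, put
\[
D_P=\{|\vf-\vf_P|+C_0|r-r_0|<|P|/2\},\qquad Q_P=I_\ve\cap\{|\vf-\vf_P|<\ve\}.
\]
The sets $D_P$ are disjoint. A curve of stable slope that starts in $D_P$ and is followed towards $l_{r_0}$ stays in $D_P$ until it hits $P$. Since $P\cap\cS_n=\emptyset$, property (B2) gives $D_P\cap\cS_n=\emptyset$.

For $1\le j\le n$, the level curves of the two coordinates of $\cF^j$ have stable slope, by (B1) in reversed time. So these coordinates take the same values on $D_P$ as on $P$. Consequently $\cF^jD_P$ lies in one homogeneity strip and misses $\tilde H$.

By bounded distortion, $|\partial_\vf r_n|\sim|\cF^nP|/|P|\sim1/h$ on $P$. By Lemma \ref{lem:w}, the same holds on all of $D_P$. As the kernel of $dr_n$ has stable slope, $D\cF^n$ expands vertical and unstable vectors in $D_P$ by a factor $\sim1/h$.

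Finally, $\Theta D_P=D_P$ and $\Theta\tilde H=\tilde H$. So all these statements also hold for $\cF^{-j}$, with stable vectors in place of unstable ones. In particular $D_P\subset B_n^-\cap B_n^+$. This is the step that uses the symmetry.

\smallskip
\noindent\emph{Step 4: survival after time $n$.} By Step 3, $\cF^{-n}$ maps each vertical segment of $Q_P$ to a homogeneous stable curve of length $\sim1$, carrying a regular density. For $t_1$ small, Lemma \ref{lem:open}\,b) in reversed time gives
\begin{equation}\label{eq:past}
\mu_0(Q_P\cap B_N^-)\ge c\,\ve^2\lambda^{N-n}.
\end{equation}

Let $\cG$ be the standard family $\mu_0|_{B^-_{N-n}}$. The restriction of $\mu_0$ to $B_N^-\cap D_P\cap I_\ve$ is the image under $\cF^n$ of the restriction of $\cG$ to $\cF^{-n}(D_P\cap I_\ve)$. By Step 3 and (B3), it is carried by unstable curves with regular densities. We call such a curve \emph{good} if it crosses $I_\ve$ from side to side.

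By the choice of $\ve$, an unstable curve that meets $Q_P$ cannot leave $D_P$ while it remains in $I_\ve$. So, if $x\in Q_P\cap B_N^-$ is not on a good curve, then $\cF^{-n}x$ is within $C\Lambda^{-n}\ve$ of an endpoint of its curve in $\cG$. Since $\cZ(\cG)\le C$, these points have measure at most $C\Lambda^{-n}\ve$, for all $P$ together. By \eqref{eq:count} and \eqref{eq:past}, the good curves therefore carry a mass of at least
\[
c\,\ve\lambda^{N-n}\tilde\lambda^n/n-C\Lambda^{-n}\ve.
\]
Each good curve lies in $B_n^+$ and is stretched by $\cF^n$ to length $\sim1$. By Lemma \ref{lem:open}\,b), a proportion at least $\frac12\lambda^{N-n}$ of its mass lies in $B_N^+$. Hence
\begin{equation}\label{eq:both}
\mu_0(I_\ve\cap B_N^-\cap B_N^+)\ge c\,\ve\lambda^{2N}\varrho^n/n-C\Lambda^{-n}\ve.
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.} Choose $t_1$ so small that $\lambda^{2K_2}\ge\Lambda^{-1/2}$. The error terms in \eqref{eq:twosided} and \eqref{eq:both} are $O(n\Lambda^{-n}\ve)$, which is negligible compared with $\ve\lambda^{2N}/n$. Thus, for every large $n$ and the corresponding $\ve=\ve_n\to0$,
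\[
\lambda-\lambda'\ge c\,\ve\varrho^n/n.
\]
For large $n$ we have $\ve\ge e^{-2K_1n}$. With $c_*=1/(4K_1)$ this gives $\ve^{-c_*\log\varrho}\le\varrho^{n/2}$. The quotient in the statement is then at least $c\varrho^{n/2}/n$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
In case a), orient $r$ so that $H=\cH_t$ lies to the left of $r_0$. Then $\tilde H$ is a single arc of measure $2t$, and $\log\varrho\ge t^2/2$ by Proposition \ref{prop:cover}. We take $H^\ve=\cH_s$, with $s-t$ proportional to $\ve$. In case b), $\tilde H=H$, so $\log\varrho=-\log\lambda_H\ge t/2$ by Lemma \ref{lem:open}. In both cases Proposition \ref{prop:resonance} gives the claimed blow-up, with $\lambda$ in place of $\mu(\phi)$.

To pass to observables, fix a nonzero smooth $\phi_1\ge0$. We take its support in a small ball on which $\cF^{-1}$ is smooth, and which is disjoint from $l_{r_0}$ and $l_{r_1}$. Then $\phi_2=\phi_1\circ\cF$ belongs to $\cC^1(\cM)$. For every hole $H$ that misses this ball,
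\[
\phi_2\circ\cF^n\,\Id_{\cM_H^n}=\phi_1\circ\cF^{n+1}\,\Id_{\cM_H^{n+1}},\qquad\text{so that}\qquad\mu_H(\phi_2)=\lambda_H\,\mu_H(\phi_1).
\]
By Theorem \ref{thm:response}, $\mu_H(\phi_1)$ is bounded below for small holes. Hence
\[
|\lambda_H-\lambda_{H^\ve}|\le C\max_{i=1,2}|\mu_H(\phi_i)-\mu_{H^\ve}(\phi_i)|,
\]
and one of $\phi_1,\phi_2$ has the required property.
\end{proof}

\section{Returns to the hole}\label{sec:returns}

In this section we prove Proposition \ref{prop:cover}. No symmetry is assumed, and $H$ is a one-arc hole of measure $t$.

\subsection{Pair correlations}
\textit{We show that the normalized probability of a return at time $n$ converges exponentially fast, uniformly in the size of the hole.}

Label the lifts of each scatterer by $\bZ^2$. Let $\Phi:\cM\to\bZ^2$ be the change of label in one flight, and put $\Phi_n=\sum_{j<n}\Phi\circ\cF^j$. The function $\Phi$ is bounded, and it is locally constant off $\cS_1$. For $\theta\in[-\pi,\pi]^2$ let $\cL_\theta f=(e^{i\theta\cdot\Phi}f)\circ\cF^{-1}$.

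\begin{theorem}[{\cite[Section 3]{DPZ}; see also \cite{SV}}]\label{thm:twist}
There exist a positive definite matrix $\Sigma$ and numbers $z_\theta$ with the following properties. In a neighborhood of $0$, we have $z_\theta=1-\frac12\theta\cdot\Sigma\theta+O(|\theta|^3)$, and $|z_\theta|<1$ for $\theta\ne0$. Outside this neighborhood, $z_\theta=0$. For every homogeneous stable curve $V$ of length at most $\delta_0$,
\[
\Bigl|\int_V\psi\,(\cL_\theta^{n+1}f-z_\theta\cL_\theta^nf)\,dr\Bigr|\le C\sigma^n\|\psi\|_{\cC^{1/3}(V)}\|f\|_{\cC^1}.
\]
\end{theorem}

This is the spectral decomposition of $\cL_\theta$ on the Demers--Zhang space, for a fixed configuration of scatterers, evaluated on a stable curve. Near $0$, the number $z_\theta$ is the leading eigenvalue. Elsewhere, $\|\cL_\theta^n\|\le C\sigma^n$. We may take the neighborhood as small as we wish.

For $n\ge1$ define
\[
K_n^\theta(H)=\frac1{t^2}\int_{H\cap\cF^{-n}H}e^{i\theta\cdot\Phi_n}\,d\mu_0.
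\]
By \eqref{eq:pair}, $|K_n^\theta|\le C$.

\begin{lemma}\label{lem:pairs}
There exist $C>0$ and $\gamma\in[\sigma,1)$, independent of $H$ and $\theta$, such that
\[
|K_{n+1}^\theta-z_\theta K_n^\theta|\le C\gamma^n.
\]
In particular, $|K_n^0-1|\le C\gamma^n$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Put $m=\lfloor n/2\rfloor$, $k=n-m$ and $\eta=\sigma^{k/5}$, and define
\[
u=t^{-1}(\Id_He^{i\theta\cdot\Phi_m})\circ\cF^{-m},\qquad v_j=t^{-1}e^{i\theta\cdot\Phi_j}\,\Id_H\circ\cF^j.
\]
Then $K^\theta_{m+j}=\int uv_j\,d\mu_0$. Let $v$ be either $v_k$ or $v_{k+1}$. We first show that $\int uv\,d\mu_0$ changes little when $v$ is translated by at most $\eta$.

By \eqref{eq:pair}, $|u|\mu_0$ is a standard family $(W_a,\rho_a,\pi)$ and $|v|\mu_0$ is a stable family $(V_b,\rho_b,\pi')$. Both have mass one and $\cZ\le C$. The phases of $u$ and $v$ are constant on the respective curves. Apply \eqref{eq:strip} and \eqref{eq:growth} to the density $1$ on a single curve. This gives, for short homogeneous unstable curves $W$ and stable curves $V$,
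\begin{equation}\label{eq:flux}
\int_W|v|\,dr\le C(|W|+\sigma^m),\qquad\int_V|u|\,dr\le C(|V|+\sigma^m).
\end{equation}

The $V_b$ are pieces of level curves of $r_j$, where $v=v_j$, and their densities are proportional to $w_j$. Changing variable from $r$ to $r_j$ along an unstable curve $W$, we find
\begin{equation}\label{eq:crossing}
\int_Wf|v|\,dr=2|\partial\cD|\int\frac{f\rho_b}{\cos\vf\,|W'-V_b'|}(W\cap V_b)\,d\pi'(b).
\end{equation}
The integrand is evaluated at the unique crossing point, and it is zero if the curves do not cross. The analogous formula holds for $\int_Vf|u|\,dr$.

Let $\chi$ be the indicator function of the union of the homogeneity strips of index at most $\eta^{-1/10}$. For $h\in\mathbb R^2$ with $|h|\le\eta$, put
\[
J(h)=\int\chi(x)u(x)v(x+h)\,d\mu_0(x).
\]
The curves $W_a$ on which $\chi=0$ have length $O(\eta^{3/10})$. So \eqref{eq:flux} gives
\[
\Bigl|J(0)-\int uv\,d\mu_0\Bigr|\le C(\eta^{3/10}+\sigma^m).
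\]
Within distance $C\eta$ of the support of $\chi$, the homogeneity strips are much wider than $\eta$. There, a curve of length $C\eta$ has at most two homogeneous components, and $\cos\vf\ge c\eta^{1/5}$ changes by a bounded factor under translation by $h$.

Apply \eqref{eq:crossing} to the curves $W_a+h$. Then $J(h)$ is an integral over the pairs $(a,b)$ for which $\chi=1$ on $W_a$ and $W_a+h$ crosses $V_b$. We compare it with $J(0)$ pair by pair.

Suppose that a pair crosses for both translations $0$ and $h$. By transversality, the crossing point moves by $O(\eta)$ along each curve. The functions $\log\rho_a$ and $\log(\rho_b/\cos\vf)$ are $\frac13$-H\"older on their curves. The slopes are Lipschitz, and the phase is unchanged. So the integrand changes by a factor $1+O(\eta^{1/3})$. Since $\int|uv|\,d\mu_0\le C$, these pairs contribute $O(\eta^{1/3})$ to $J(h)-J(0)$.

Suppose instead that a pair crosses for only one translation $h'\in\{0,h\}$. Then the crossing is within $C\eta$ of an endpoint of $W_a+h'$ or of $V_b$. In the first case we integrate over $b$, using \eqref{eq:crossing} and \eqref{eq:flux} on the two end pieces of $W_a+h'$. The total contribution is at most
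\[
C(\eta+\sigma^m)\int\sup\rho_a\,d\pi\le C(\eta+\sigma^m).
\]
In the second case we integrate over $a$, using the end pieces of $V_b-h'$, and obtain the same bound. We have shown that
\begin{equation}\label{eq:translate}
J(h)=\int uv\,d\mu_0+O(\eta^{3/10}+\sigma^m).
\end{equation}

Now average \eqref{eq:translate} against a standard mollifier $\omega_\eta$ supported in $|h|\le\eta$. The left side becomes $\int\chi u\bar v\,d\mu_0$, where
\[
\bar v(x)=\int vf_x\,d\mu_0,\qquad f_x(y)=\frac{2|\partial\cD|\,\omega_\eta(y-x)}{\cos\vf(y)}.
\]
When $\chi(x)=1$ we have $\|f_x\|_{\cC^1}\le C\eta^{-4}$. Moreover,
\[
\int v_jf_x\,d\mu_0=\frac1t\int_{\cF^{-1}H}e^{i\theta\cdot\Phi}\,\cL_\theta^{j-1}f_x\,d\mu_0.
\]
Here $t^{-1}\mu_0|_{\cF^{-1}H}$ is a stable family with $\cZ\le C$, and $\Phi$ is constant on each of its curves. Theorem \ref{thm:twist} therefore gives
\[
|\bar v_{k+1}(x)-z_\theta\bar v_k(x)|\le C\eta^{-4}\sigma^k=C\eta.
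\]
Since $\int|u|\,d\mu_0=1$, this and \eqref{eq:translate} prove the first claim. The second follows because $z_0=1$ and $K_n^0\to1$ by mixing.
\end{proof}

\subsection{The escape rate to second order}
\textit{We express the second order term of $\lambda_H$ through pair and triple returns.}

Set
\[
G(H)=\sum_{n\ge1}\bigl(K_n^0(H)-1\bigr),\qquad T_{m,k}(H)=\mu_0(\cF^mH\cap H\cap\cF^{-k}H).
\]
By Lemma \ref{lem:pairs}, $|G(H)|\le C$.

\begin{lemma}\label{lem:second}
For $m,k\ge1$ we have $T_{m,k}(H)\le Ct^2(t+\sigma^{\max\{m,k\}})$. For small $t$ and some $N\sim\log(1/t)$,
\[
\lambda_H=1-t+t^2\bigl(G(H)-\Omega(H)\bigr)+O\bigl(t^3\log^2(1/t)\bigr),\qquad0\le\Omega(H)\le\frac1{t^2}\sum_{m,k=1}^NT_{m,k}(H).
\]
\end{lemma}
\begin{proof}
The restriction of $\cF^m_*(\mu_0|_H)$ to $H$ has $\cZ\le Ct$ and mass at most $Ct^2$. By \eqref{eq:growth} and \eqref{eq:strip}, $T_{m,k}\le Ct(t\sigma^k+t^2)$. Time reversal gives $T_{m,k}=T_{k,m}$, which proves the first claim.

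Take $N\sim\log(1/t)$ with $\gamma^N\le t^3$, and define
\[
\Omega(H)=\frac1{t^2}\sum_{n=1}^N\mu_0\bigl(H\cap\cF^{-n}H\cap\{R_H<n\}\bigr).
\]
It satisfies the stated bound, and so $\Omega(H)\le C$. By Lemma \ref{lem:pairs},
\[
\mu_0(H\cap\{R_H>N\})=t-t^2\sum_{n=1}^NK_n^0+t^2\Omega=t-t^2(N+G-\Omega)+O(t^3).
\]
By \eqref{eq:return} and \eqref{eq:pair}, $\mu_0(\cM_H^{N-1})=1-Nt+O(N^2t^2)$. When we insert both expansions into \eqref{eq:lambda}, the terms $Nt^2$ cancel, and the result follows.
\end{proof}

\subsection{Large covers}
\textit{We show that on a large cover the pair returns dominate and have a positive sign.}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Objects on $\cD^{(p)}$ carry a hat. The constants below depend on $\cD$ but not on $p$. Let $\hat H$ be a one-arc hole of small measure $\hat t$. It projects onto a hole $H$ of measure $t=p^2\hat t$ in $\cD$. An orbit starting in $\hat H$ is in $\hat H$ at time $n$ exactly when its projection is in $H$ and $\Phi_n\in p\bZ^2$. With $\Xi=\frac{2\pi}p\bZ^2\cap(-\pi,\pi]^2$, orthogonality of characters gives
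\begin{equation}\label{eq:characters}
\hat K_n^0(\hat H)=\sum_{\theta\in\Xi}K_n^\theta(H),\qquad\hat G(\hat H)=G(H)+\sum_{\theta\in\Xi\setminus\{0\}}\ \sum_{n\ge1}K_n^\theta(H).
\end{equation}

For $\theta\ne0$, the inner series converges by Lemma \ref{lem:pairs}, and
\[
(1-z_\theta)\sum_{n\ge1}K_n^\theta=K_1^\theta+\sum_{n\ge1}(K_{n+1}^\theta-z_\theta K_n^\theta).
\]
At $\theta=0$ the right side equals $\lim_nK_n^0=1$. Since $|\Phi_n|\le Cn$, its $n$-th term differs from its value at $\theta=0$ by at most
\[
C\min\{n|\theta|,\gamma^n\}\le C(n\gamma^n|\theta|)^{1/2}.
\]
So the right side is $1+O(|\theta|^{1/2})$. Uniformly in $H$, we obtain
\[
\sum_{n\ge1}K_n^\theta(H)=\frac2{\theta\cdot\Sigma\theta}+O(|\theta|^{-3/2}).
\]
The sum of $|\theta|^{-3/2}$ over $\Xi\setminus\{0\}$ is $O(p^2)$. Hence \eqref{eq:characters} becomes
\[
\hat G(\hat H)=\Gamma_p+O(p^2),\qquad\Gamma_p:=\sum_{\theta\in\Xi\setminus\{0\}}\frac2{\theta\cdot\Sigma\theta}\ge cp^2\log p.
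\]
Note that $\Gamma_p$ does not depend on the hole.

A triple visit to $\hat H$ projects to a triple visit to $H$, so $\hat T_{m,k}(\hat H)\le p^{-2}T_{m,k}(H)$. Apply the first part of Lemma \ref{lem:second} on $\cD$ and the second part on $\cD^{(p)}$. For $\hat t$ small in terms of $p$, we get $\hat\Omega(\hat H)\le Cp^2$, and therefore
\[
\lambda_{\hat H}=1-\hat t+\hat t^2\bigl(\Gamma_p+O(p^2)\bigr).
\]
We use this for the two holes of the statement, whose measures are now called $\hat t$ and $2\hat t$. The eigenvalue of the larger hole exceeds the square of the eigenvalue of the smaller one by
\[
\hat t^2\bigl(4\Gamma_p-2\Gamma_p+O(p^2)\bigr).
\]
For $p$ large this is at least $\hat t^2$. Since both eigenvalues are at most one, the proposition follows.
\end{proof}

\end{document}
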